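\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\providecommand{\C}{}\renewcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Bounded cohomology and finite quotients of lattices]{Bounded cohomology of groups with the\\ finite quotients of a higher rank lattice}
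\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which higher rank simple Lie groups contain a lattice with non-zero second bounded cohomology that is profinitely isomorphic to some finitely generated group with zero second bounded cohomology. They are \(\SO^0(n,2)\) for \(n \ge 5\), \(E_{6(-14)}\), and \(E_{7(-25)}\). Echtler and Kammeyer had settled the case that the second group is also a lattice in a higher rank simple Lie group, where \(\SO^0(5,2)\) does not occur. The main step is that finitely generated Zariski dense subgroups of hermitian simple Lie groups have non-zero second bounded cohomology, even in tube type. We also extend the classification to semisimple Lie groups; there, some examples of type \(A\) depend on Serre's conjecture on the congruence subgroup problem.
\end{abstract}

\maketitle

\section{Introduction}

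Two finitely generated groups \(\Gamma\) and \(\Lambda\) have the same finite quotients precisely if their profinite completions \(\widehat{\Gamma}\) and \(\widehat{\Lambda}\) are isomorphic. Even for residually finite groups, this relation preserves neither property~\((T)\)~\cite{Aka} nor amenability~\cite{KS}. Echtler and Kammeyer~\cite{EK} showed that it does not preserve the second bounded cohomology \(H^2_b(\,\cdot\,;\R)\) either. Their main theorem considers lattices \(\Gamma \le G\) and \(\Lambda \le H\) in two higher rank simple Lie groups with
\begin{equation} \label{eq:pair}
\widehat{\Gamma} \cong \widehat{\Lambda}, \qquad H^2_b(\Gamma;\R) \neq 0, \qquad H^2_b(\Lambda;\R) = 0.
\end{equation}
It says that the groups \(G\) which occur are, up to isogeny, \(\SO^0(n,2)\) for \(n \ge 6\), \(E_{6(-14)}\), and \(E_{7(-25)}\).

This leaves open whether, for the other Lie groups, the finite quotients of a lattice really force bounded cohomology to be present. After all, a group with these finite quotients need not be a lattice in a simple Lie group. The following variation of the first example in~\cite{EK} shows that the restriction on \(\Lambda\) matters.

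\begin{lemma} \label{lemma:example}
Consider the quadratic forms
\[ q = \langle 1,1,1,1,1,-\sqrt{2},-\sqrt{2} \rangle, \quad q' = \langle -1,-1,-1,-1,1,-\sqrt{2},-\sqrt{2} \rangle \]
over \(\Q(\sqrt{2})\). There are arithmetic subgroups \(\Gamma\) of \(\Spin(q)\) and \(\Lambda\) of \(\Spin(q')\) which satisfy~\eqref{eq:pair}, and \(\Gamma\) is a lattice in \(\SO^0(5,2)\).
\end{lemma}

Indeed, \(\langle 1,1,1,1\rangle\) is isometric to its negative over every \(\Q_p\), so the two spinor groups agree at all finite places. Both have finite congruence kernel, hence they contain profinitely isomorphic torsion-free arithmetic subgroups (Proposition~\ref{prop:lattices}). The signatures of \(q\) are \((5,2)\) and \((7,0)\), those of \(q'\) are \((1,6)\) and \((3,4)\). Only the first of the four belongs to a hermitian symmetric space, and formula~\eqref{eq:bms} below gives the lemma.

\medskip
In this article, we remove all assumptions on \(\Lambda\) except finite generation. By a \emph{higher rank Lie group}, we mean a connected linear semisimple Lie group \(G\) of real rank at least two, without compact factors, such that all simple ideals of its complexified Lie algebra have the same Cartan Killing type. The last condition is necessary for the existence of irreducible lattices. We call \(G\) \emph{fragile} if~\eqref{eq:pair} holds for some irreducible lattice \(\Gamma \le G\) and some finitely generated group~\(\Lambda\).

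\begin{theorem} \label{thm:simple}
A simple higher rank Lie group is fragile if and only if it is isogenous to
\[ \SO^0(n,2) \text{ for some } n \ge 5, \quad E_{6(-14)}, \quad \text{or} \quad E_{7(-25)}. \]
\end{theorem}

\emph{Isogenous} means that the Lie algebras are isomorphic, and from now on we name Lie groups only up to isogeny. A noncompact simple Lie group is called \emph{hermitian} if its symmetric space is. The hermitian groups of higher rank which are missing from the theorem are
\[ \SU(p,q) \ \ (p,q \ge 2), \qquad \Sp(n,\R) \ \ (n \ge 2), \qquad \SO^*(2n) \ \ (n \ge 5). \]
So \emph{every} finitely generated group with the same finite quotients as a lattice in one of these has non-zero second bounded cohomology. No congruence subgroup property is assumed here. Theorem~\ref{thm:simple} is unconditional, and it is the simple case of the following result.

\begin{theorem} \label{thm:semisimple}
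Let \(G\) be a higher rank Lie group. Then \(G\) is fragile only if it has a hermitian factor and none of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{it:a} The number of factors \(\Sp(n,\R)\) with \(n \ge 1\) or \(\SO^*(2n)\) with \(n \ge 5\) is odd.
\item \label{it:b} All factors have the form \(\SU(p,q)\), or \(G\) is \(\SL_2(\R)^a \times \SL_2(\C)\).
\item \label{it:c} The type is \(A_{N-1}\) with \(N \ge 4\) even, the number \(o(G)\) of factors \(\SU(p,q)\) with \(p\) and \(q\) odd is odd, and if \(N \equiv 2 \bmod 4\), then \(G\) has no factor \(\SL_N(\R)\) or \(\SL_{N/2}(\HH)\).
\end{enumerate}
The converse holds in all types other than \(A_{N-1}\). In type \(A_{N-1}\), it holds if \(N \ge 4\), \(o(G)\) is even, and there is no factor \(\SL_{N/2}(\HH)\); in the remaining cases, it holds provided that higher rank arithmetic groups of type \(A_{N-1}\) have finite congruence kernel, as Serre conjectured.
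\end{theorem}

In all our examples, \(\Lambda\) is an irreducible lattice in a higher rank Lie group. So it makes no difference whether one requires \(\Lambda\) to be residually finite.

\medskip
We sketch the proof. For an irreducible lattice \(\Gamma\) in a higher rank Lie group \(G\), the work of Burger--Monod~\cite[Theorem~16]{BM} and Monod--Shalom~\cite[Theorem~1.4]{MS} gives
\begin{equation} \label{eq:bms}
\dim H^2_b(\Gamma;\R) = \text{number of hermitian factors of } G.
\end{equation}
With this formula, the examples come from Galois cohomology, as in~\cite{EK}. For the other direction, the method of Spitler~\cite{Spitler} and McReynolds--Spitler~\cite{McS} turns an isomorphism \(\widehat{\Gamma} \cong \widehat{\Lambda}\) into a Zariski dense homomorphism from \(\Lambda\) to an arithmetic group, and reciprocity laws restrict the real forms of that group. But the image of \(\Lambda\) might have infinite index, and then~\eqref{eq:bms} says nothing. The following theorem takes its place.

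\begin{theorem} \label{thm:dense}
If a finitely generated group \(\Lambda\) has a homomorphism with Zariski dense image to a connected hermitian simple Lie group with trivial center, then \(H^2_b(\Lambda;\R) \neq 0\).
\end{theorem}

For targets which are not of tube type, this is due to Burger--Iozzi~\cite{BI} and Burger--Iozzi--Wienhard~\cite{BIW}, who prove that the bounded K\"ahler class pulls back non-trivially. We also need the tube type groups, such as \(\Sp(n,\R)\) and \(\SU(n,n)\). In tube type, the pullback can vanish, for instance on subgroups of \(\SO^0(n,2)\) with acausal limit set. We will see that the image is then acylindrically hyperbolic, so that quasimorphisms supply the required classes.

\medskip
Let us add some remarks on related work. The alternative behind Theorem~\ref{thm:dense} is a rank rigidity statement in the spirit of Ballmann~\cite{Ballmann} and Burns--Spatzier~\cite{BS}, and we prove the case that we need in full. The argument borrows from the generalized Weyl groups of Bader--Furman~\cite{BF} and from the use of product structures by Einsiedler--Katok~\cite{EiK}. Producing vector fields from maps close to the identity is a familiar device in the theory of pseudogroups~\cite{Nakai}. Criteria for a limit set to be the whole flag manifold were given by Dey--Hurtado~\cite{DH}. Away from lattices, Fournier-Facio~\cite{FF} has shown that the existence of non-trivial quasimorphisms is not a profinite property, and Echtler~\cite{Echtler} has shown that Grothendieck pairs need not induce isomorphisms on \(H^2_b\). What we leave open is the dependence on Serre's conjecture in Theorem~\ref{thm:semisimple}. It concerns for example \(\SL_2(\R)^2 \times \SL_2(\C)^2\) and \(\SU(2,1) \times \SL_3(\R)\), but no simple group.

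\medskip
Section~\ref{sec:if} constructs the examples. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}, and Section~\ref{sec:onlyif} deduces that no other groups are fragile.

\section{Proof of Theorems~\ref{thm:simple} and~\ref{thm:semisimple}---``if part''} \label{sec:if}

Let \(G\) be a higher rank Lie group with a hermitian factor that satisfies none of \ref{it:a}--\ref{it:c}. In this section, \(\bG\) and \(\bH\) are simply-connected absolutely almost simple groups over a number field \(k\). We write \(\bG_\infty\) for the product of the noncompact factors of \(\bG(k \otimes_\Q \R)\).

\begin{proposition} \label{prop:lattices}
Suppose that \(\bG\) and \(\bH\) are isomorphic at all finite places and have finite congruence kernels, that \(\bG_\infty\) is isogenous to \(G\), and that \(\bH_\infty\) has rank at least two and no hermitian factor. Then suitable torsion-free arithmetic subgroups of \(\bG\) and \(\bH\) satisfy~\eqref{eq:pair}, and \(G\) is fragile.
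\end{proposition}

\begin{proof}
We follow \cite[Section~2]{EK}. At almost all places, the groups of integral points are hyperspecial, and hyperspecial subgroups are conjugate under the adjoint group. So we obtain an isomorphism \(\bG(\mathbb{A}^f_k) \cong \bH(\mathbb{A}^f_k)\) of the finite adelic groups. By strong approximation and finiteness of the congruence kernels, there are torsion-free arithmetic subgroups \(\Gamma_0\) and \(\Lambda_0\) whose profinite completions embed as open subgroups of this adelic group. The intersection of the two open subgroups is the profinite completion of finite index subgroups \(\Gamma \le \Gamma_0\) and \(\Lambda \le \Lambda_0\). Since \(G\) is linear, it is a quotient of \(\bG_\infty\) by a finite group, so \(\Gamma\) is an irreducible lattice in \(G\). Now apply~\eqref{eq:bms}.
\end{proof}

If \(\bG_\infty\) has rank at least two, the congruence kernel is known to be finite when \(\bG\) is \(k\)-isotropic~\cite{Rag1, Rag2}. It is also known to be finite when \(\bG\) has type \(B_n\) (\(n \ge 2\)), \(D_n\) (\(n \ge 5\)), or \(E_7\), or is the special unitary group of a hermitian form in at least four variables over a quadratic extension of \(k\); see \cite[Section~9.5]{PR} and~\cite{PrR}. To verify isotropy, we use Harder's theorem that a variety of parabolic subgroups has a \(k\)-point if it has points over all completions~\cite[Satz~4.3.3]{Harder}, together with the tables in~\cite{Tits1}.

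Every \(k\)-rational character \(\chi\) of the center of \(\bG\) has a \emph{Tits class} \(\beta_\chi(\bG) \in \operatorname{Br}(k)\), which is compatible with field extensions~\cite{Tits2}. Over \(\R\), it records whether the corresponding representations are real or quaternionic. The local-global principle for the Galois cohomology of the adjoint group~\cite[Proposition~2.6]{Kottwitz} has the following special case.

\begin{proposition} \label{prop:twist}
For each real place \(v\), let \(\bH_v\) be an inner twist of \(\bG_v\). Suppose that for every \(k\)-rational character \(\chi\) of the center, the number of real places with \(\beta_\chi(\bH_v) \neq \beta_\chi(\bG_v)\) is even. Then \(\bG\) has an inner twist \(\bH\) which has the real forms \(\bH_v\) and is isomorphic to \(\bG\) at all finite places.
\end{proposition}

For outer forms of type \(E_6\) and of type \(A_{N-1}\) with \(N\) odd, the center has no non-trivial rational character. In types \(A_1\), \(B_n\), \(C_n\), \(E_7\), \({}^2D_n\), and \({}^2A_{N-1}\) with \(N\) even, it has exactly one. This character \(\chi\) has order two, and it is the central character of the representation in the following standard table, in which \(q = 0\) is allowed.

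\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
type & representation & real forms with \(\beta_\chi \neq 0\) \\ \hline
\(A_{N-1}\), \(N\) even & \(\bigwedge^{N/2} \C^N\) & \(\SU(p,q)\) if \(N/2 + q\) is odd, \\
 & & \(\SL_{N/2}(\HH)\) if \(N/2\) is odd \\
\(B_n\) & spin & \(\SO(p,q)\) if \(p - q \equiv \pm 3 \bmod 8\) \\
\(C_n\), \(n \ge 1\) & standard & all except \(\Sp(n,\R)\) \\
\(D_n\), \(n \ge 5\) & vector & \(\SO^*(2n)\) \\
\(E_7\) & \(56\)-dimensional & \(E_{7(-5)}\) and the compact form
\end{tabular}
\end{center}

Lemma~\ref{lemma:example} takes care of \(G = \SO^0(5,2)\). Otherwise, we pick a number field \(k\) with one real place for each absolutely simple factor of \(G\) and one complex place for each complex factor. By Borel--Harder~\cite{BH}, there is a \(k\)-group \(\bG\) such that \(\bG(k \otimes_\Q \R)\) is isogenous to \(G\). We go through the types and produce \(\bH\) with Proposition~\ref{prop:twist}, so that Proposition~\ref{prop:lattices} applies.

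\medskip
In type \(E_7\), we replace each factor \(E_{7(-25)}\) by \(E_{7(7)}\). In type \(B_n\) with \(n \ge 3\), we replace each factor \(\SO^0(2n-1,2)\) by \(\SO^0(2n-5,6)\). No Tits class changes. The rank of \(\bH_\infty\) is at least two, because for \(n = 3\) there are now at least two factors. The congruence kernels are finite in these types.

In type \(C_n\) with \(n \ge 2\), the number of factors \(\Sp(n,\R)\) is positive and even. We replace all of them by \(\Sp(n-1,1)\), so \(\bH_\infty\) has rank at least two. The second vertex of the Dynkin diagram is distinguished for all \(p\)-adic and all noncompact real forms of type \(C_n\). Hence \(\bG\) and \(\bH\) are isotropic.

\medskip
In types \(E_6\) and \(D_n\) with \(n \ge 4\), we choose \(\bH\) first. Let \(K/k\) be a quadratic field extension in which a real place becomes complex exactly if the corresponding factor of \(G\) is an outer form. Let \(\bH\) be the quasisplit outer form defined by \(K/k\). Its real forms are among \(E_{6(6)}\), \(E_{6(2)}\), \(\SO^0(n,n)\), and \(\SO^0(n+1,n-1)\), so none is hermitian. Proposition~\ref{prop:twist} lets us twist \(\bH\) into a group \(\bG\) with \(\bG_\infty\) isogenous to \(G\). Indeed, there is no condition in type \(E_6\). In type \(D_n\) with \(n \ge 5\), the number of factors \(\SO^*(2n)\) is even. In type \(D_4\), every real form arises by changing the signature of the quadratic form, which keeps the Tits class of the vector representation trivial.

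The group \(\bH\) is isotropic. So is \(\bG\) in types \(E_6\) and \(D_4\). It is quasisplit at all finite places, and at each real place, the two ends of the long chain of \(E_6\), respectively the vector vertex of \(D_4\), are distinguished. Thus all congruence kernels in question are finite.

\medskip
In type \(A_1\), we have \(G = \SL_2(\R)^a \times \SL_2(\C)^b\) with \(a\) even and \(b \ge 2\), and we make all real places compact. In type \(A_{N-1}\) with \(N \ge 3\), the group \(\bG\) is an outer form, and we replace each factor \(\SU(p,q)\) by \(\SU(N)\). If \(N\) is odd, no condition arises. If \(N\) is even, the Tits class changes at \(o(G)\) places. For \(N \equiv 0 \bmod 4\), this number is even because \ref{it:c} fails, and we also replace each \(\SL_{N/2}(\HH)\) by \(\SL_N(\R)\), which changes no Tits class. For \(N \equiv 2 \bmod 4\) and odd \(o(G)\), there is a factor \(\SL_N(\R)\) or \(\SL_{N/2}(\HH)\), and we correct the parity by exchanging one for the other at a single place. As \ref{it:b} fails, \(\bH_\infty\) has a factor of rank at least two whenever \(N \ge 3\). So \(G\) is fragile if Serre's conjecture holds for \(\bG\) and \(\bH\).

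Finally, suppose that \(N \ge 4\), that \(o(G)\) is even, and that no factor is \(\SL_{N/2}(\HH)\). Then we can take for \(\bG\) the special unitary group of a hermitian form over a quadratic extension \(K/k\). The central simple \(K\)-algebra underlying \(\bH\) splits at every place, so it splits. Hence \(\bH\) is a group of the same kind, and both congruence kernels are known to be finite.

\section{Proof of Theorem~\ref{thm:dense}} \label{sec:dense}

Let \(G\) be a connected hermitian simple Lie group with trivial center and let \(\Delta \le G\) be a Zariski dense subgroup. Fix an Iwasawa decomposition \(G = KAN\) and put \(M = Z_K(A)\) and \(P = MAN\). Let \(w_0 \in N_K(A)\) represent the longest element of the Weyl group. The restricted root system has type \(C_r\) or \(BC_r\), so \(w_0\) acts on it by \(-1\).

An element \(\gamma\) is \emph{loxodromic} if \(\gamma = gmag^{-1}\) with \(m \in M\) and \(a\) in the open positive chamber of \(A\). Its attracting and repelling points are \(\gamma^+ = gP\) and \(\gamma^- = gw_0P\), and \(\gamma^n z \to \gamma^+\) for all \(z\) opposite to \(\gamma^-\). By Benoist~\cite[Section~3.6]{Benoist}, there is a unique minimal non-empty closed \(\Delta\)-invariant set \(L_P \subseteq G/P\), the \emph{limit set}. It is Zariski dense, and the pairs \((\gamma^+,\gamma^-)\) of loxodromic elements of \(\Delta\) form a dense subset of \(L_P \times L_P\). Every non-empty open subset of \(L_P\) is Zariski dense as well, because finitely many of its translates cover \(L_P\).

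\begin{proposition} \label{prop:alternative}
If \(L_P \neq G/P\), then \(\Delta\) is acylindrically hyperbolic.
\end{proposition}

Let us first see how Theorem~\ref{thm:dense} follows, with \(\Delta\) the image of \(\Lambda\). An acylindrically hyperbolic group has a homogeneous quasimorphism which is not a homomorphism~\cite{BeF, Osin}. Its pullback along a surjection has the same property and thus defines a non-zero class in \(H^2_b\). So we may assume \(L_P = G/P\). Then \(\Lambda\) acts minimally on the Shilov boundary \(\check{S}\), which is a quotient of \(G/P\).

Let \(B\) be the Poisson boundary of a simple random walk on \(\Lambda\). By~\cite{BM}, \(H^2_b(\Lambda;\R)\) is isomorphic to the space of alternating \(\Lambda\)-invariant cocycles in \(L^\infty(B^3)\). By \cite[Section~4]{BIW}, see also \cite[Chapters~5 and~7]{Wienhard}, there is a measurable equivariant map \(\varphi \colon B \to \check{S}\) which takes almost all pairs to transverse pairs, and the composition of \(\varphi^3\) with the Bergman cocycle is such a cocycle. On the open set of pairwise transverse triples, the Bergman cocycle is continuous and not identically zero. So it vanishes nowhere on some product of three non-empty open sets. The essential image of \(\varphi\) is closed and invariant, hence equal to \(\check{S}\). Thus the preimage of that product has positive measure, and \(H^2_b(\Lambda;\R) \neq 0\).

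\medskip
It remains to prove Proposition~\ref{prop:alternative}, so assume \(L_P \neq G/P\). The Lie algebra of the closure of \(\Delta\) is a proper ideal, so \(\Delta\) is discrete. Put
\[ \widetilde{L} = \{ g \in G \colon gP \in L_P \}, \qquad Q = \{ q \in G \colon \widetilde{L} q = \widetilde{L} \}. \]
Since \(P \le Q \neq G\), the group \(Q\) is a proper standard parabolic subgroup. We write \(Q = RU^+\) and \(w_0 Q w_0^{-1} = RU^-\), with common Levi factor \(R\) and unipotent radicals \(U^\pm\). Let \(\pm\Sigma\) be the set of roots of \(U^\pm\), and let \(L \subseteq G/Q\) be the image of \(L_P\). The map \(gR \mapsto (gQ, gw_0Q)\) identifies \(G/R\) with the Zariski open set of \emph{opposite} pairs in \(G/Q \times G/Q\). We set
\[ \Omega = \{ g \in G \colon g \in \widetilde{L} \text{ and } gw_0 \in \widetilde{L} \}. \]
This closed set is invariant under \(\Delta\) on the left and under \(R\) and \(w_0\) on the right. The quotient \(Z = \Omega/R\) consists of the opposite pairs in \(L \times L\), so its non-empty open subsets are Zariski dense in \(G/R\).

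\begin{lemma} \label{lemma:algebraic}
Let \(V\) be a finite-dimensional real representation of \(G\). Every continuous \(\Delta\)-equivariant map \(\phi \colon L_P \to \mathbb{P}(V)\) extends to a \(G\)-equivariant map on \(G/P\).
\end{lemma}

\begin{proof}
By Zariski density, the span of \(\phi(L_P)\) is \(G\)-invariant, so we may assume that it is \(V\). After conjugating, \(\Delta\) contains a loxodromic element \(\gamma = ma\) with \(\gamma^+ = P\). Let \(\mu\) be the largest eigenvalue of \(a\) and let \(\pi \colon V \to V^+\) be the spectral projection onto its eigenspace. The space \(V^+\) is \(P\)-invariant. If \(n_j \to \infty\) and \(m^{n_j} \to 1\), then \(\mu^{-n_j}\gamma^{n_j} \to \pi\). For \(z \in L_P\) opposite to \(\gamma^-\), we have \(\gamma^{n_j}\phi(z) \to \phi(\gamma^+)\), so \(\pi\) maps the line \(\phi(z)\) into the line \(\phi(\gamma^+)\). Such \(z\) are dense in \(L_P\), whence \(V^+ = \phi(\gamma^+)\). The map \(gP \mapsto gV^+\) thus agrees with \(\phi\) on the dense orbit \(\Delta\gamma^+\).
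\end{proof}

Let \(C\) be a closed subset of a manifold. A vector at \(x \in C\) is \emph{tangent} to \(C\) if, in a chart, it is a limit of \((x_n - x)/t_n\) with \(x_n \in C\) and \(t_n \searrow 0\). We say that a smooth vector field \(Y\) on an open set \emph{preserves} \(C\) if both \(Y(x)\) and \(-Y(x)\) are tangent to \(C\) at all \(x \in C\) in its domain. By Nagumo's theorem (\cite{Nagumo}, see also \cite[Chapter~1]{Aubin}), this is equivalent to the invariance of \(C\) under the local flow of \(Y\). Sums of such fields preserve \(C\) as well, as one sees by differentiating the composition of the two flows.

\begin{lemma} \label{lemma:fields}
A local vector field on \(G/Q\) which preserves \(L\) vanishes on \(L\). A local vector field on \(G/R\) which preserves \(Z\) vanishes on \(Z\).
\end{lemma}

\begin{proof}
For \(x \in L\), let \(D_x \subseteq T_x(G/Q)\) be the vector space of values of the fields which are defined near \(x\) and preserve \(L\). The function \(\dim D_x\) is lower semicontinuous and \(\Delta\)-invariant, hence constant by minimality. Therefore \(D_x\) depends continuously on \(x\). Let \(\phi(gP) \subseteq \mathfrak{g}\) be the preimage of \(D_{gQ}\) under the infinitesimal action of \(\mathfrak{g}\). Lemma~\ref{lemma:algebraic}, applied to an exterior power of \(\mathfrak{g}\), gives a subspace \(\mathfrak{d}\) with \(\phi(gP) = \Ad(g)\mathfrak{d}\) for all \(g \in \widetilde{L}\).

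Let \(\xi \in \mathfrak{d}\). At each \(g \in \widetilde{L}\), the left invariant fields \(\pm\xi\) project to vectors tangent to \(L\). As \(\widetilde{L}\) is the full preimage of \(L\) under a submersion, \(\xi\) preserves \(\widetilde{L}\). So \(\exp(t\xi) \in Q\) for all \(t\) by the definition of \(Q\). Hence \(\mathfrak{d} \subseteq \mathfrak{q}\), which means \(D_x = 0\). The second assertion follows by applying the first to each component of the field, with the other coordinate in \(G/Q \times G/Q\) fixed at a point of \(L\).
\end{proof}

The next lemma is the heart of the matter. The set \(Z\) is locally a product. An additional symmetry would give it a second product structure, and comparing the two would produce a vector field.

\begin{lemma} \label{lemma:weyl}
If \(w \in N_K(A)\) satisfies \(\Omega w = \Omega\), then \(wQ = Q\) or \(wQ = w_0Q\).
\end{lemma}

\begin{proof}
The set \(\Omega\) is right invariant under \(wRw^{-1}\). For \(\xi \in \Ad(w)\mathfrak{r}\) and a local section \(s\) of \(G \to G/R\), the field \(p \mapsto \frac{d}{dt}\big|_{t=0}\, s(p)\exp(t\xi)R\) thus preserves \(Z\), and Lemma~\ref{lemma:fields} gives \(\xi \in \mathfrak{r}\). So \(w\) permutes the roots of \(R\). It therefore normalizes \(R\), the centralizer of their common kernel in \(A\), and it preserves \(\Sigma \cup -\Sigma\). For signs \(\eps\) and \(\delta\), put
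\[ V^\delta = wU^\delta w^{-1}, \qquad U_{\eps\delta} = U^\eps \cap V^\delta. \]
Each root of \(U^\eps\) belongs to exactly one of \(U_{\eps +}\) and \(U_{\eps -}\). So multiplication, in either order, is an isomorphism of varieties \(U_{\eps +} \times U_{\eps -} \to U^\eps\).

For \(p \in G\) near the identity, define \(u^\eps(p) \in U^\eps\) and \(v^\delta(p) \in V^\delta\) by
\[ p \in u^\eps(p)\, RU^{-\eps}, \qquad p \in v^\delta(p)\, RV^{-\delta}. \]
These elements depend only on \(pR\). The maps \((u^+,u^-)\) and \((v^+,v^-)\) are birational on \(G/R\) and biregular at the base point \(o = R\). Let \(g \in \Omega\). We have \(gU^-w_0 \subseteq \widetilde{L}\) and \(gU^+ \subseteq \widetilde{L}\). Hence \(gp \in \widetilde{L}\) is equivalent to \(gu^-(p) \in \Omega\), and \(gpw_0 \in \widetilde{L}\) is equivalent to \(gu^+(p) \in \Omega\). Applying this also to \(gw\) and \(w^{-1}pw\), and using \(\Omega w = \Omega\), we obtain
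\begin{equation} \label{eq:product}
gp \in \Omega \ \Leftrightarrow \ gu^+(p),\, gu^-(p) \in \Omega \ \Leftrightarrow \ gv^+(p),\, gv^-(p) \in \Omega.
\end{equation}

Write \(u \in U^\eps\) as \(u = ab' = ba'\) with \(a,a' \in U_{\eps +}\) and \(b,b' \in U_{\eps -}\). Then \(v^+(u) = a\) and \(v^-(u) = b\). Conversely, any pair \((a,b)\) determines \(a'\) and \(b'\) through \(a^{-1}b = b'a'^{-1}\). So \((v^+,v^-)\) induces an isomorphism of varieties \(U^\eps \to U_{\eps +} \times U_{\eps -}\). In the same way, \((u^+,u^-)\) induces an isomorphism \(V^\delta \to U_{+\delta} \times U_{-\delta}\). This gives two birational maps from \(G/R\) to \(\prod_{\eps,\delta} U_{\eps\delta}\), both biregular at \(o\), namely
\[ c(p) = \big(v^\delta(u^\eps(p))\big)_{\eps,\delta} \quad \text{and} \quad c'(p) = \big(u^\eps(v^\delta(p))\big)_{\eps,\delta}. \]
By~\eqref{eq:product}, we have \(gp \in Z\) exactly if all four entries of \(c(p)\) lie in \(g^{-1}\Omega\), and likewise for \(c'(p)\). So \(T = c^{-1} \circ c'\) fixes \(o\) and satisfies
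\begin{equation} \label{eq:T}
gp \in Z \ \Leftrightarrow \ gT(p) \in Z
\end{equation}
for all \(g \in \Omega\) and all \(p\) in a neighborhood of \(o\) independent of \(g\).

We claim that \(T\) is the identity. Conjugating \(\Delta\) translates \(\Omega\) on the left and does not affect \(Q\) or \(T\), so we may assume \(1 \in \Omega\). For \(h \in \Omega\) near \(1\), the map \(S_h = T^{-1} \circ h \circ T \circ h^{-1}\) and its inverse are defined on a fixed neighborhood of \(o\), and by~\eqref{eq:T} both take points of \(Z\) to \(Z\). In the chart given by the logarithms of \(u^\pm\), we have
\[ S_h(p) = p + \frac{F(h,p)}{f(h,p)} \]
with a polynomial map \(F\) and a polynomial \(f\) such that \(F(1,\cdot) = 0\) and \(f(1,o) \neq 0\). The maps \(F(h,\cdot)\) lie in a finite-dimensional vector space, on which we fix a norm.

Suppose that \(t_n = \|F(h_n,\cdot)\| \neq 0\) for a sequence \(h_n \to 1\) in \(\Omega\). Along a subsequence, \(F(h_n,\cdot)/t_n\) converges to some \(F_\infty \neq 0\). With \(Y = F_\infty / f(1,\cdot)\), we get
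\[ S_{h_n}^{\pm 1}(p) = p \pm t_n Y(p) + o(t_n) \]
uniformly near the base point. So \(Y\) preserves \(Z\). By Lemma~\ref{lemma:fields}, \(F_\infty\) vanishes on a non-empty open subset of \(Z\), contrary to Zariski density. Therefore \(S_h\) is the identity for all \(h \in \Omega\) near \(1\). Evaluating at \(ho\) gives \(T(ho) = ho\). Thus \(T\) fixes a neighborhood of \(o\) in \(Z\) pointwise, and Zariski density proves the claim.

We now have a single system of coordinates \(c = c' = (x_{\eps\delta})\) near \(o\). The fibers of \(G/R \to G/Q\) are the level sets of \(u^-\), that is, of \((x_{-+}, x_{--})\). The fibers of \(G/R \to G/RV^\delta\) are the level sets of \(v^{-\delta}\), that is, of \((x_{+,-\delta}, x_{-,-\delta})\). The sum of their tangent spaces is the kernel of \(dx_{-,-\delta}\), an integrable distribution. Its pullback to \(G\) is the left invariant distribution defined by \(\mathfrak{q} + \mathfrak{v}^\delta\). Hence \(\mathfrak{q} + \mathfrak{v}^\delta\) is a subalgebra, necessarily a standard parabolic one. The lowest root lies in \(-\Sigma\), so we can choose \(\delta\) such that it lies in \(\delta w\Sigma\). Since \(G\) is simple, this root involves every simple root, so \(\mathfrak{q} + \mathfrak{v}^\delta = \mathfrak{g}\). This means \(\delta w \Sigma = -\Sigma\). So \(w\) or \(w_0^{-1}w\) normalizes \(U^+\) and thus lies in \(Q\).
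\end{proof}

\begin{lemma} \label{lemma:rankone}
There is a loxodromic element \(\gamma \in \Delta\) such that each of the images \(e_\pm \in L\) of \(\gamma^\pm\) is opposite to all other points of \(L\).
\end{lemma}

\begin{proof}
The action of \(\Delta\) on \(L_P \times L_P\) is topologically transitive. Indeed, given non-empty open sets \(O_1 \times O_2\) and \(O_1' \times O_2'\), choose a loxodromic \(\eta \in \Delta\) with \(\eta^+ \in O_1'\) and \(\eta^- \in O_2\), a point \(x \in O_1\) opposite to \(\eta^-\), and a point \(y \in O_2'\) opposite to \(\eta^+\). For large \(n\), the pair \((x,\eta^{-n}y)\) lies in the first set and its image under \(\eta^n\) lies in the second.

For \(w \in N_K(A)\) with \(wQ \neq Q, w_0Q\), put \(\Omega_w = \{g \in \Omega \colon gw \in \widetilde{L}\}\). Suppose \(\Omega_w = \Omega\). For \(g \in \Omega\), we then have \(gw \in \widetilde{L}\) and \(gww_0 \in gw_0wM \subseteq \widetilde{L}\), as \(w_0\) is central in the Weyl group. So \(\Omega w \subseteq \Omega\). Equality follows because a power of \(w\) lies in \(M\), and this contradicts Lemma~\ref{lemma:weyl}. Hence \(\Omega_w/MA\) is a proper closed invariant subset of the open set \(\Omega/MA \subseteq L_P \times L_P\). By transitivity, it is nowhere dense. There are only finitely many such sets, so we find a loxodromic element \(\gamma = gmag^{-1} \in \Delta\) with \(g \in \Omega\) outside all \(\Omega_w\).

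By the Bruhat decomposition, any \(z \in L_P\) has the form \(gnwP\) with \(n \in w_0Nw_0^{-1}\) and \(w \in N_K(A)\). Then \(\gamma^j z \to gwP\), so \(gw \in \widetilde{L}\), and \(wQ\) is \(Q\) or \(w_0Q\). Accordingly, \(gnwQ\) is opposite or equal to \(gnw_0Q = e_-\). The argument for \(e_+\) is the same, with \(n \in N\) and \(\gamma^{-j}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alternative}]
We embed \(G/Q\) in the projective space of \(\bigwedge^{\dim U^+} \mathfrak{g}\) by sending \(gQ\) to the top exterior power of \(\Ad(g)\mathfrak{u}^+\). Let \(V\) be the span of the image. It is also spanned by \(L\). The Killing form induces an invariant symmetric form \(\langle \cdot,\cdot \rangle\) on \(V\). The Bruhat decomposition shows that \(x,y \in G/Q\) are opposite if and only if \(\langle x,y \rangle \neq 0\). We fix a euclidean norm on \(V\) and represent points of \(L\) by unit vectors. The operator norm is proper on \(G\) and at least one, so every norm bounded subset of \(\Delta\) is finite. Up to sign, \(\gamma\) multiplies \(e_\pm\) by \(\lambda^{\pm 1}\) for some \(\lambda > 1\).

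Let \(\lesssim\) denote inequality up to a uniform multiplicative constant. By Lemma~\ref{lemma:rankone} and compactness, \(\|x\| \lesssim \max_\eps |\langle x,e_\eps \rangle|\) for all vectors \(x\) on lines of \(L\). Using this twice, we get for all \(h \in \Delta\)
\begin{equation} \label{eq:norm}
\begin{aligned}
\|h\| &\lesssim \max_{z \in L} \|hz\| \lesssim \max_{z \in L,\, \eps} |\langle z, h^{-1}e_\eps \rangle| \lesssim \max_\eps \|h^{-1}e_\eps\| \\
&\lesssim \max_{\eps,\delta} |\langle he_\delta, e_\eps \rangle| \lesssim \max_\delta \|he_\delta\|.
\end{aligned}
\end{equation}
The function
\[ t \colon L \to [-\infty,\infty], \qquad t(z) = \log |\langle z,e_- \rangle| - \log |\langle z,e_+ \rangle| \]
is continuous and takes the value \(\pm\infty\) only at \(e_\pm\). Let \(E \le \Delta\) be the stabilizer of the pair of points \(\{e_+,e_-\}\). It acts isometrically on \(\R\) such that \(t\) is equivariant, and \(\gamma\) translates by \(2\log\lambda\). An element \(h \in E\) satisfies \(\|he_+\|\|he_-\| = 1\) and moves \(0\) by \(2\,|\log\|he_+\||\). So the action is proper by~\eqref{eq:norm}.

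The space \(\Delta \times_E \R\) is a disjoint union of lines \(Y_g\) indexed by the cosets \(gE\). For distinct lines, we define the projection of \(Y_h\) to \(Y_g\) as the set of the points \([g, t(g^{-1}he_\pm)]\). This is \(\Delta\)-equivariant. Let \(d_g(f,h)\) be the diameter of the union of the projections of \(Y_f\) and \(Y_h\) to \(Y_g\). We check the three axioms of Bestvina--Bromberg--Fujiwara~\cite{BBF} for all sufficiently large \(\theta\).

\smallskip
(P0) \emph{For \(h \notin E\), the values \(t(he_\pm)\) are finite and differ by at most a constant \(\theta_0\).} Suppose not. After left multiplication by powers of \(\gamma\), we obtain a sequence \(h_n \notin E\) such that the pair of points \(\{h_ne_+,h_ne_-\}\) converges to \(\{e_+,e_-\}\). Invariance of the form gives \(\|h_ne_+\|\|h_ne_-\| \to 1\). After right multiplication by powers of \(\gamma\), the quotient of these two norms lies in \([1,\lambda^2]\). By~\eqref{eq:norm}, the sequence \(h_n\) is bounded, so it has a constant subsequence. That subsequence must lie in \(E\), a contradiction.

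\smallskip
(P1) \emph{For three distinct lines, \(d_f(g,h)\) and \(d_h(f,g)\) cannot both exceed~\(\theta\).} We may take the lines to be \(Y_1\), \(Y_{h^{-1}}\), and \(Y_g\), and consider the projections to the first two. Multiplying \(h\) on both sides by powers of \(\gamma\), and translating \(Y_g\) accordingly, we arrange by (P0) that \(|t(he_\pm)|\) and \(|t(h^{-1}e_\pm)|\) are at most \(C_0 = \theta_0 + 2\log\lambda\). Then the four numbers \(|\langle he_\delta,e_\eps \rangle|\) agree up to a factor \(\exp(2C_0)\), so each of them is comparable to \(\|h\|\) by~\eqref{eq:norm}. The same then holds for \(|\langle hz,e_\eps \rangle|\) when \(z\) lies in a neighborhood of \(\{e_+,e_-\}\) that is independent of \(h\). Hence there is a uniform \(C_1 \ge C_0\) with
\[ \min\{ |t(z)|, |t(hz)| \} \le C_1 \quad \text{for all } z \in L. \]
With \(z = ge_+\), this bounds \(d_1(g,h^{-1})\) or \(d_{h^{-1}}(1,g)\) by \(2(C_1 + \theta_0)\).

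\smallskip
(P2) \emph{For fixed \(f\) and \(g\), only finitely many lines \(Y_h\) have \(d_h(f,g) > \theta\).} Choose \(h\) in its coset such that the two projections lie on different sides of \(0\), at distance at least \(\theta/2 - C_0\) from it. If \(\theta\) is large, then one of the pairs \(h^{-1}fe_\pm\) and \(h^{-1}ge_\pm\) is so close to the point \(e_+\), and the other to \(e_-\), that
\[ \|h^{-1}fe_\eps\| \, \|h^{-1}ge_\delta\| \lesssim |\langle h^{-1}fe_\eps, h^{-1}ge_\delta \rangle| = |\langle fe_\eps, ge_\delta \rangle| \]
for all signs. By~\eqref{eq:norm}, the product \(\|h^{-1}f\|\|h^{-1}g\|\) is bounded in terms of \(f\) and \(g\). This leaves finitely many \(h\).

\smallskip
By \cite[Theorems~A and~B]{BBF}, the group \(\Delta\) acts isometrically on a quasi-tree in which the lines \(Y_g\) are equivariantly and isometrically embedded, with uniformly bounded nearest point projections to one another. The element \(\gamma\) translates along \(Y_1\). Fix \(y \in Y_1\) and \(r > 0\), and let \(n\) be large. If \(h\) moves both \(y\) and \(\gamma^ny\) by at most \(r\), then \(Y_h\) has a large projection to \(Y_1\), so \(h \in E\). By properness, there are only finitely many such \(h\). Thus \(\gamma\) is a loxodromic element satisfying the WPD condition. Being Zariski dense, \(\Delta\) is not virtually cyclic. So it is acylindrically hyperbolic by \cite[Theorem~1.2]{Osin}.
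\end{proof}

\section{Proof of Theorems~\ref{thm:simple} and~\ref{thm:semisimple}---``only if part''} \label{sec:onlyif}

A group without hermitian factors is not fragile by~\eqref{eq:bms}. Now let \(\Gamma\) be an irreducible lattice in a higher rank Lie group \(G\), let \(\Lambda\) be finitely generated, and fix an identification \(\widehat{\Gamma} = \widehat{\Lambda}\). Our goal is to show that each of \ref{it:a}--\ref{it:c} implies \(H^2_b(\Lambda;\R) \neq 0\). This covers the simple groups \(\SU(p,q)\), \(\Sp(n,\R)\), and \(\SO^*(2n)\) with \(n \ge 5\).

In this section, we work with adjoint groups. Margulis arithmeticity \cite[Chapter~IX]{Margulis} provides a number field \(k\) and an absolutely simple adjoint \(k\)-group \(\bG\) such that \(\Ad G\) is the product of the noncompact factors of \(\bG(k \otimes_\Q \R)^0\), and such that \(\Ad\) induces a homomorphism \(\rho \colon \Gamma \to \bG(k)\) onto an arithmetic subgroup. As \(G\) and the compact real forms are connected, \(\rho(\Gamma) \subseteq \bG(k_v)^0\) at all real places \(v\).

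The next proposition is due to Spitler~\cite{Spitler} and McReynolds--Spitler \cite[Theorems~1.2 and~1.6]{McS}, extending~\cite{BMRS}. We include the short proof of the version that we use.

\begin{proposition} \label{prop:transfer}
There are a number field \(l\), an absolutely simple adjoint \(l\)-group \(\bH\), and a homomorphism \(\sigma \colon \Lambda \to \bH(l)\) whose image is Zariski dense and relatively compact in \(\bH(\mathbb{A}^f_l)\), with the following property. There is a bijection \(u \mapsto u'\) between the finite places of \(k\) and \(l\), with isomorphisms \(k_u \cong l_{u'}\) and isomorphisms \(\bG_u \cong \bH_{u'}\) over them, under which the continuous extensions of \(\rho\) and \(\sigma\) to \(\widehat{\Gamma} = \widehat{\Lambda}\) correspond.
\end{proposition}

Here and below, we use a consequence of Chebotarev's theorem. If two finite \'etale \(\Q\)-schemes have equally many \(\Q_p\)-points for every prime \(p\), then the Galois actions on their geometric points have the same permutation character. So they have equally many real points, complex points, and connected components.

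\begin{proof}
Let \(\mathbf{S}\) be the split adjoint \(\Q\)-group of the same type as \(\bG\). For an algebraically closed field \(C\) of characteristic zero, let \(X(\Lambda,C)\) be the set of homomorphisms \(\Lambda \to \mathbf{S}(C)\) with Zariski dense image, up to algebraic automorphisms of \(\mathbf{S}_C\). Superrigidity \cite[Chapter~VIII, Theorem~C]{Margulis} identifies \(X(\Gamma,C)\) with \(\Hom(k,C)\). So this set has \(d = [k:\Q]\) elements, and for \(C = \overline{\Q}_p\) all of them are bounded. Bounded homomorphisms are those which extend continuously to the profinite completion. Hence \(X(\Lambda,\overline{\Q}_p)\) has exactly \(d\) bounded elements, and they are in Galois equivariant bijection with \(\Hom(k,\overline{\Q}_p)\).

Any finitely many elements of \(X(\Lambda,\C)\) are defined over a finitely generated ring. By Noether normalization, this ring embeds in the integers of \(\overline{\Q}_p\) for some \(p\), and the embedding extends to an isomorphism \(\C \cong \overline{\Q}_p\). So \(|X(\Lambda,\C)| \le d\). Since \(\C \cong \overline{\Q}_p\) for every \(p\), all elements of \(X(\Lambda,\overline{\Q}_p)\) are bounded for every \(p\).

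The \(\Aut(\C)\)-orbits in \(X(\Lambda,\C)\) are finite, so the adjoint trace field \(l_i\) of a representative \(\sigma_i\) of the \(i\)-th orbit is a number field. By Vinberg's theorem~\cite{Vinberg}, \(\sigma_i\) takes values in \(\bH_i(l_i)\) for an \(l_i\)-form \(\bH_i\) of \(\mathbf{S}\). The orbit is therefore \(\Hom(l_i,\C)\). We obtain Galois equivariant bijections
\[ \Hom(k,\overline{\Q}_p) \cong \coprod_i \Hom(l_i,\overline{\Q}_p). \]
By Chebotarev's theorem, there is only one index \(i\), which we drop. Corresponding embeddings of \(k\) and \(l\) have the same stabilizer, hence generate the same extension of \(\Q_p\). This gives the bijection of places and \(k_u \cong l_{u'}\). By construction, an isomorphism \(\bG \cong \bH\) over \(\overline{\Q}_p\) intertwines the continuous extensions of \(\rho\) and \(\sigma\). It maps a Zariski dense set of \(k_u\)-points to \(l_{u'}\)-points, so it is defined over this field. Finally, \(\sigma(\Lambda)\) is bounded at all finite places and, by finite generation, integral at almost all of them.
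\end{proof}

Next we compare the infinite places. Parts (iii) and (iv) below adapt arguments from \cite[Section~3]{EK}. Part (ii) is needed because the other component of a real adjoint group can reverse the sign of the K\"ahler class.

\begin{proposition} \label{prop:real}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fields \(k\) and \(l\) have the same numbers of real and of complex places.
\item We have \(\sigma(\Lambda) \subseteq \bH(l_w)^0\) at every real place \(w\) of \(l\).
\item In type \(A_{N-1}\) with \(N \ge 3\), the groups \(\bG\) and \(\bH\) are outer forms at equally many real places.
\item For the types and characters \(\chi\) in the table of Section~\ref{sec:if}, the numbers of real places with \(\beta_\chi \neq 0\) for \(\bG\) and for \(\bH\) have the same parity.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Chebotarev's theorem. The local isomorphisms lift to the simply-connected covers \(\widetilde{\bG}\) and \(\widetilde{\bH}\). So the centers of these covers, regarded as finite \(\Q\)-schemes, have equally many \(\Q_p\)-points for all \(p\), and hence equally many real points. In type \(A_{N-1}\), an outer real place contributes \(N\) real points and an inner one contributes \(\gcd(2,N) < N\). Together with (i), this proves (iii).

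For a finite place \(u\), the image of \(\widetilde{\bG}(k_u)\) in \(\bG(k_u)\) is open. The cokernel \(C_u\) embeds in the first Galois cohomology of the center, so it is abelian of exponent dividing the order of the center. The finitely generated group \(\Gamma\) thus has finite image in \(\prod_u C_u\), and by continuity, \(\widehat{\Gamma}\) has the same image. Given \(\lambda \in \Lambda\), we can therefore choose \(\gamma \in \Gamma\) with the same image in \(\prod_u C_u\) as \(\lambda\).

Let \(T_\gamma \subseteq \widetilde{\bG}\) and \(T_\lambda \subseteq \widetilde{\bH}\) be the fibers over \(\rho(\gamma)\) and \(\sigma(\lambda)\). Over any completion, such a fiber has either no point or as many points as the center. By the choice of \(\gamma\), the \(\Q\)-schemes \(T_\gamma\) and \(T_\lambda\) have equally many \(\Q_p\)-points for all \(p\), hence equally many real points. At a real place, the image of the simply-connected cover is exactly the identity component. So \(T_\gamma\) has as many real points as the center of \(\widetilde{\bG}\). Then \(T_\lambda\) has as many real points as the center of \(\widetilde{\bH}\), which forces it to have a point at every real place. This proves (ii).

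The characters in the table have order two and are invariant under all diagram automorphisms. So their Tits classes are defined for inner and outer forms alike and are preserved by the isomorphisms \(\bG_u \cong \bH_{u'}\). Part (iv) follows because the local invariants of a Brauer class sum to zero.
\end{proof}

\begin{proposition} \label{prop:obstruction}
If \(H^2_b(\Lambda;\R) = 0\), then \(\bH(l \otimes_\Q \R)\) has no hermitian factor and has real rank at least two.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:real}\,(ii) and Theorem~\ref{thm:dense}. The group \(\sigma(\Lambda)\) is relatively compact in \(\bH(\mathbb{A}^f_l)\), so it is discrete in \(\bH(l \otimes_\Q \R)\). As it is infinite, the rank is positive. If the rank were one, \(\sigma(\Lambda)\) would act properly and non-elementarily on a rank one symmetric space. It would then be acylindrically hyperbolic, and \(H^2_b(\Lambda;\R) \neq 0\) would follow as in Section~\ref{sec:dense}.
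\end{proof}

It remains to see that each of \ref{it:a}--\ref{it:c} is incompatible with the conclusion of Proposition~\ref{prop:obstruction}. The numbers (i)--(iv) refer to Proposition~\ref{prop:real}.

Assume \ref{it:a}. In type \(D_n\), part (iv) says that \(\bH\) is \(\SO^*(2n)\) at an odd number of real places. In type \(C_n\), parts (i) and (iv) say that \(\bH\) is \(\Sp(n,\R)\) at an odd number of real places. Either way, there is a hermitian factor.

Assume \ref{it:b}. In type \(A_1\), the field \(l\) has at most one complex place by (i). So either some real place is hermitian or the rank is at most one. In type \(A_{N-1}\) with \(N \ge 3\), the field \(k\) is totally real, and \(\bG\) is outer at all real places, the compact ones included. By (i) and (iii), the same holds for \(l\) and \(\bH\). So every noncompact factor of \(\bH(l \otimes_\Q \R)\) is some \(\SU(p,q)\), which is hermitian.

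Assume \ref{it:c}. By (i) and (iii), the groups \(\bG\) and \(\bH\) have the same number \(r\) of outer real places and the same number of inner real places. The inner places contribute no non-trivial Tits class, because either \(N/2\) is even or there are none. By the table, the number of real places with \(\beta_\chi(\bG) \neq 0\) is thus congruent to \(rN/2 + o(G)\) modulo two, and the analogous formula holds for \(\bH\). By (iv), \(\bH\) has an odd number of real forms \(\SU(p,q)\) with \(p\) and \(q\) odd. These are hermitian, which completes the proof of Theorems~\ref{thm:simple} and~\ref{thm:semisimple}.

\begin{remark}
The arguments also identify the lattices responsible for the new entry in Theorem~\ref{thm:simple}. A lattice in \(\SO^0(5,2)\) has a finite index subgroup \(\Gamma\) that satisfies~\eqref{eq:pair} with some finitely generated \(\Lambda\) if and only if it is cocompact. Indeed, cocompactness is equivalent to \(k \neq \Q\), because indefinite rational forms in seven variables are isotropic. If \(k = \Q\), then \(l = \Q\), and \(\bH(\R)\) is \(\SO(5,2)\) or \(\SO(6,1)\) by Proposition~\ref{prop:real}. So Proposition~\ref{prop:obstruction} gives \(H^2_b(\Lambda;\R) \neq 0\). If \(k \neq \Q\), then Proposition~\ref{prop:twist} lets us replace \(\SO(5,2)\) by \(\SO(6,1)\) and one compact form by \(\SO(4,3)\), and Proposition~\ref{prop:lattices} applies.
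\end{remark}

\end{document}
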